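\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cind}{\operatorname{c-ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\gen}[2]{\langle #1\cdot #2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title[Mod $p$ representations of $SL_2(F)$]{A short proof of the classification of the mod $p$ representations of $SL_2(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Abdellatif's classification of the smooth irreducible mod $p$ representations of $SL_2(F)$, including her list of the supersingular representations of $SL_2(\QQ_p)$. It applies to every non-archimedean local field $F$ of residue characteristic $p$ and assumes no admissibility. It uses neither the classification of Barthel--Livn\'e nor Breuil's theorem for $GL_2$, and it needs no Iwahori--Hecke algebra.
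\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a prime $p$ and a non-archimedean local field $F$ whose residue field has characteristic $p$. All representations will be smooth, with coefficients in $C:=\overline{\mathbb F}_p$. Barthel and Livn\'e \cite{BL} sorted the irreducible representations of $GL_2(F)$ with a central character into four families, and Breuil \cite{Br} determined the supersingular family for $F=\QQ_p$. From these two results Abdellatif \cite{A1} deduced the corresponding statements for $SL_2$; see also the published account \cite{A2} and the independent work of Cheng \cite{Ch}.

The purpose of this paper is to prove the theorems of \cite{A1} directly. Apart from Frobenius reciprocity and the elementary structure of $GL_2(F)$ and its tree, we quote two facts: a pro-$p$ group has fixed vectors in characteristic $p$, and the irreducible representations of $SL_2(\mathbb F_q)$ are the usual tensor products of symmetric powers.

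\subsection*{Presentation of the main results}

Write $G=GL_2(F)$ and $G_S=SL_2(F)$, with upper triangular subgroups $B$ and $B_S$. For a smooth character $\eta$ of $F^\times$ put $V_\eta=\Ind_{B_S}^{G_S}(\eta)$. Let $Sp_S=V_{\mathbf 1}/\mathbf 1$ and $Sp=\Ind_B^G(\mathbf 1)/\mathbf 1$. Supersingularity is defined by a Hecke operator, as in \cite{A1}; see Section~\ref{sl2}. The main theorem is the following.

\begin{thm}\label{main}
Up to isomorphism, the smooth irreducible representations of $SL_2(F)$ are:
\begin{enumerate}
\item[(a)] the trivial character;
\item[(b)] the principal series $V_\eta$ with $\eta\neq\mathbf 1$;
\item[(c)] the special representation $Sp_S$;
\item[(d)] the supersingular representations.
\end{enumerate}
No representation belongs to two of these families.
\end{thm}

This is \cite[Th\'eor\`eme 1]{A1} without the hypothesis $\operatorname{char}F\neq2$. We also prove the other results announced in that paper.

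\begin{thm}\label{res}
For every $\eta$, restriction of functions is a $G_S$-isomorphism from $\Ind_B^G(\eta\otimes\mathbf 1)$ onto $V_\eta$. For $\eta=\mathbf 1$ it induces $Sp|_{G_S}\simeq Sp_S$.
\end{thm}

\begin{cor}\label{cusp}
The supersingular representations of $SL_2(F)$ are the supercuspidal ones, that is, the irreducible representations which are subquotients of no $V_\eta$.
\end{cor}

For $F=\QQ_p$ and $0\le r\le p-1$, the cokernel $\pi(r,0,1)$ of the Hecke operator of $GL_2$ has an even part $\pi_{r,\infty}$ and an odd part $\pi_{r,0}$ (Section~\ref{dec}).

\begin{thm}\label{qp}
Let $F=\QQ_p$, and let $r,r'$ range over $\{0,\dots,p-1\}$.
\begin{enumerate}
\item The $\pi_{r,\infty}$ and $\pi_{r,0}$ are supersingular, and every supersingular representation of $SL_2(\QQ_p)$ is isomorphic to one of them.
\item If $r\ne r'$, then $\pi_{r,\infty}\not\simeq\pi_{r',\infty}$ and $\pi_{r,0}\not\simeq\pi_{r',0}$.
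\item One has $\pi_{r,0}\simeq\pi_{r',\infty}$ exactly when $r+r'=p-1$.
\item As a representation of $SL_2(\QQ_p)$, a supersingular representation of $GL_2(\QQ_p)$ is the direct sum of two supersingular representations.
\end{enumerate}
\end{thm}

One device does most of the work. Given a nonzero vector, we apply a high power of $t=\diag(\varpi,\varpi^{-1})$, where $\varpi$ is a uniformizer. We then take a fixed vector in the span of its orbit under the group $N$ of integral upper unipotent matrices. In a principal series this produces a generator. In a compact induction it produces a polynomial relation for the operator $\Phi=\sum_{u\in N/tNt^{-1}}ut$, from which Theorem~\ref{main} follows. In $\pi_{r,\infty}$ it again produces a generator, which proves irreducibility.

\subsection*{Plan of the article}

Section~\ref{rappels} fixes notation. Section~\ref{contraction} contains two lemmas on compact inductions. Theorems~\ref{res} and~\ref{main} are proved in Section~\ref{nonss}. Theorem~\ref{qp} is proved in Section~\ref{ss}, which does not depend on Section~\ref{nonss}.

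\subsection*{Some remarks}

\begin{rem}
The earlier proofs rest on three substantial steps, which are replaced as follows.
\begin{itemize}
\item Without admissibility, Hecke eigenvalues are obtained by finding the pro-$p$-Iwahori invariants of a compact induction and computing the action of Iwahori--Hecke algebras on them. This is \cite[Proposition 32]{BL} for $GL_2$, and a result of Das \cite[Proposition 1.5]{Das} for $SL_2$. Here Lemma~\ref{contr} suffices.
\item Nonzero eigenvalues are treated through the cokernels of $T-\lambda$, with exceptional weights and eigenvalues \cite[Theorem 30]{BL}. Here we use Proposition~\ref{univ}, which involves no weight and has no exceptional case.
\item For $\QQ_p$, one uses Breuil's computation of the pro-$p$-Iwahori invariants of $\pi(r,0,1)$ \cite[Th\'eor\`eme 3.2.4]{Br}. Emerton \cite{Em} gave another approach, through modules over a skew polynomial ring over $C[[N]]$. Here irreducibility is Proposition~\ref{irr}, which uses only the shape of the formula for $T$.
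\end{itemize}
The methods of Breuil and Emerton also show that $\pi(r,0,1)$ is admissible. This is not part of the statements above, and we neither use nor prove it. What we claim as new is the proof. In particular, the Hecke eigenvalues needed in characteristic $2$ were already supplied by \cite{Das}.
\end{rem}

\begin{rem}
The closest earlier work is by Pa\v{s}k\=unas. Applying a contracting element before taking invariants occurs in \cite[Proposition 4.2]{P1}. The increasing union of cyclic modules in our Proposition~\ref{irr} occurs in \cite[Proposition 4.7]{P2}, where it is derived from Breuil's results. We observe that it can be read off from the definition of $T$, and that it then implies Breuil's irreducibility theorem.

Proposition~\ref{univ} is a variant of known presentations of principal series (\cite[Proposition 11]{SS}, \cite[Theorem 4.10]{V1}; compare \cite[Theorem 5.4]{P1} and \cite[Theorem 1.2]{Das}). Our proof of it adapts the manipulation of \cite[Lemma 3.4]{P1}. Proposition~\ref{ps} follows Vign\'eras \cite{V2} and \cite[Annexe B]{A1}. Lemma~\ref{inj} is the usual support argument of \cite{BL}. The splitting by parity comes from \cite{A1}, and the isomorphism of Proposition~\ref{iso} from \cite[\S4.1]{Br}.
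\end{rem}

\section{Reminders and complements}\label{rappels}

\subsection{General notation}

Let $\OO$ be the ring of integers of $F$, and $q=p^m$ the order of $\OO/\varpi$. We fix an embedding $\OO/\varpi\hookrightarrow C$. Let $K=GL_2(\OO)$, let $Z$ be the centre of $G$, and let $I\subset K$ consist of the matrices that are upper triangular modulo $\varpi$. A subscript $S$ denotes intersection with $G_S$. Put
\begin{gather*}
u(x)=\mat1x01,\qquad \bar u(x)=\mat10x1,\qquad s=\mat0{-1}10,\qquad t=\mat\varpi00{\varpi^{-1}},\\
w=\mat0110,\qquad \delta=\mat\varpi001,\qquad \beta=w\delta=\mat01\varpi0,
\end{gather*}
and $U=u(F)$, $N=u(\OO)$, $\bar N=\bar u(\varpi\OO)$. We have $\delta^2=\varpi t$, $\beta^2=\varpi$, $st^{-1}=ts$ and
\begin{equation}\label{id}
tu(x)t^{-1}=u(\varpi^2x),\qquad su(x)=\mat{x^{-1}}{-1}0x\,\bar u(x^{-1})\quad(x\neq0).
\end{equation}
Inspection of the bottom row $(c,d)$ of a matrix gives
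\begin{equation}\label{cells}
G_S=\bigsqcup_{n\in\ZZ}Ut^nK_S=B_S\bar N\sqcup B_SsN .
\end{equation}
The last two sets are defined by $|c|<|d|$ and by $|c|\ge|d|$, and both are stable under right multiplication by $I_S$. Since $U=\bigcup_n t^{-n}Nt^n$, the group $G_S$ is generated by $K_S$ and $t$.

\subsection{Reminders on representations}

We write $\gen Hz$ for the span of the orbit of a vector $z$ under a group $H$. The following fact is standard \cite[Lemma 3]{BL}.

\begin{prop}\label{fix}
If $H$ is a pro-$p$ group and $V\ne0$ is a smooth representation of $H$ over $C$, then $V^H\neq0$.
\end{prop}

Thus a smooth character $\chi$ of $\OO^\times$ is trivial on $1+\varpi\OO$, and defines a character $\mat abcd\mapsto\chi(a)$ of $I_S$. If $V$ is a representation of $G_S$, we write $V^\chi\subset V^N$ for the corresponding eigenspace. Define an endomorphism $\Phi$ of $V^N$ by
\[
\Phi z=\sum_{x\in\OO/\varpi^2}u(x)tz,\qquad\text{so that}\qquad
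\Phi^nz=\sum_{x\in\OO/\varpi^{2n}}u(x)t^nz .
\]
It commutes with all $B_S$-equivariant maps.

\begin{lm}\label{chi}
The operator $\Phi$ preserves $V^\chi$.
\end{lm}

\begin{proof}
Let $J$ be the group of $\mat abcd\in I_S$ with $b\in\varpi^2\OO$. The $u(x)$, $x\in\OO/\varpi^2$, represent $I_S/J$. If $z\in V^\chi$, then $J$ acts on $tz$ by $\chi$, because $t^{-1}Jt\subset I_S$. Hence $\Phi z=\sum_{g\in I_S/J}\chi(g)^{-1}gtz$ lies in $V^\chi$.
\end{proof}

\subsection{Serre weights}

For $\vec r\in\{0,\dots,p-1\}^m$ let $\sigma=\sigma_{\vec r}=\bigotimes_{j=0}^{m-1}\operatorname{Sym}^{r_j}(C^2)$. The $j$-th factor is the space of forms of degree $r_j$ in $X,Y$, on which $\mat abcd\in K$ acts by $X\mapsto a^{p^j}X+c^{p^j}Y$ and $Y\mapsto b^{p^j}X+d^{p^j}Y$. We extend the action to $KZ$ by letting $\varpi$ act trivially, and put $v=\bigotimes_jX^{r_j}$.

We use the classical description of these \emph{weights} (see \cite{BN}, or \cite[\S3]{Das}): they are irreducible under $K_S$, every irreducible representation of $K_S$ is one of them, and $\sigma^N=Cv$.

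By Proposition~\ref{fix}, every nonzero $N$-stable subspace of $\sigma$ contains $v$. Since $K=I\cup NwI$ and $I$ preserves $Cv$, it follows that
\begin{equation}\label{cyc}
\sigma=Cv+\gen N{wv}=\gen N{wv}.
\end{equation}

\subsection{The Hecke operator and the tree}

The representation $\II=\cind_{KZ}^G(\sigma)$ is spanned by symbols $[g,y]$, linear in $y\in\sigma$, with $g'[g,y]=[g'g,y]$ and $[gk,y]=[g,ky]$ for $k\in KZ$. It is the direct sum of the spaces $[g,\sigma]$ over the vertices $gKZ$ of the Bruhat--Tits tree. The neighbours of $gKZ$ are the $gk\beta KZ$ with $k\in K/I$. We put $e=[1,v]$.

Let $\ell(y)$ be the coefficient of the monomial $wv=\bigotimes_jY^{r_j}$ in $y$. The Hecke operator of \cite{BL} is the $G$-endomorphism of $\II$ given by
\begin{align}
T[g,y]&=\sum_{k\in K/I}\ell(k^{-1}y)\,[gk\beta,v]\label{T1}\\
&=\ell(y)\,[g\delta^{-1},wv]+\sum_{x\in\OO/\varpi}\ell\bigl(wu(-x)y\bigr)\,[gu(x)\delta,v].\label{T2}
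\end{align}
The second line uses the representatives $1$ and $u(x)w$ of $K/I$. One puts $\pi(\vec r,0,1)=\II/T\II$. The \emph{supersingular representations of $G$} are the twists by characters of the irreducible quotients of the $\pi(\vec r,0,1)$.

\begin{lm}\label{inj}
The operator $T$ is injective, and $e\notin T\II$.
\end{lm}

\begin{proof}
Let $0\ne\xi\in\II$, and let $[g,y]$ be a nonzero component of $\xi$ at maximal distance $n$ from the origin $KZ$. After changing $g$ within $gK$, the $q$ vertices $gu(x)\delta KZ$ lie at distance $n+1$. Each has $gKZ$ as its only neighbour in the support of $\xi$, so the components of $T\xi$ at these vertices are those shown in \eqref{T2}. They are not all zero, because $v\in\gen Ny$ and $\ell(wv)=1$. So $T\xi$ is neither $0$ nor $e$.
\end{proof}

\subsection{Complements on $SL_2(F)$}\label{sl2}

Write $\II=E\oplus E'$, where $E$ and $E'$ are supported at even and at odd distance from the origin. Both are $G_S$-stable, and $\beta E=E'$, $TE\subset E'$, $TE'\subset E$. The even vertices form the orbit $G_S/K_S$. Hence $E=\cind_{K_S}^{G_S}(\sigma)$, and $e$ generates $E$ under $G_S$. By Lemma~\ref{inj} we have $0\neq TE'\neq E$, so \emph{$E$ is reducible}.

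As in \cite{A1}, put $\tau=T^2|_E$. A representation of $G_S$ is \emph{supersingular} if it is an irreducible quotient of $E/\tau E$ for some weight $\sigma$.

\section{Compact inductions and the operator $\Phi$}\label{contraction}

For $n\geq0$ let $E_n$ be the span of the $[ut^n,y]$ with $u\in N$ and $y\in\sigma$. These spaces are $N$-stable, and their sum $E^+$ is direct by \eqref{cells}.

\begin{lm}\label{contr}
\begin{enumerate}
\item If $\xi\in E$, then $t^n\xi\in E^+$ for all large $n$.
\item $E_n=\gen N{[t^n,wv]}$.
\item $E_n^N=C\,\Phi^ne$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) By \eqref{cells}, $\xi$ is a finite sum of terms $[u(x)t^i,y]$, and $t^n$ sends such a term to $[u(\varpi^{2n}x)t^{n+i},y]$.

(2) This follows from \eqref{cyc} and $t^nNt^{-n}\subset N$.

(3) The group $N$ permutes transitively the distinct vertices $u(x)t^nKZ$, $x\in\OO/\varpi^{2n}$. So an element of $E_n^N$ is determined by its component $[t^n,y]$, and invariance under $t^nNt^{-n}$ forces $y\in\sigma^N=Cv$. The element $\Phi^ne$ has $y=v$.
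\end{proof}

\begin{lm}\label{tau}
We have $\tau e=\Phi e+e'$, where $e'\in E^N$ is fixed by $st$ and $\Phi e'=0$. Consequently $\tau^n\Phi e=\Phi^{n+1}e$ for all $n\ge0$.
\end{lm}

\begin{proof}
The operator $\varphi=\sum_{x\in\OO/\varpi}u(x)\delta$ on $\II^N$ commutes with $T$. It satisfies $\varphi^2=\Phi$, and $\varphi\delta^{-1}\xi=q\xi=0$ for $\xi\in\II^N$. If $\sigma$ is nontrivial, \eqref{T2} gives $Te=\varphi e$, so $e'=0$. If $\sigma$ is trivial, it gives $Te=\varphi e+\delta^{-1}e$, whence
\begin{equation}\label{triv}
\tau e=\Phi e+\delta^{-1}Te=\Phi e+\sum_{x\in\OO/\varpi}u(x/\varpi)e+t^{-1}e .
\end{equation}
In this case $Te$ is fixed by $K$. So $e'=\delta^{-1}Te$ is killed by $\varphi$ and fixed by $\delta^{-1}s\delta=st$. In both cases $\tau\Phi e=\Phi\tau e=\Phi^2e$, and the last assertion follows by induction.
\end{proof}

\section{Non-supersingular representations of $SL_2(F)$}\label{nonss}

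\subsection{Principal and special series}

The space $V_\eta$ consists of the locally constant functions $h:G_S\to C$ such that $h(\mat ab0{a^{-1}}g)=\eta(a)h(g)$, and $G_S$ acts by right translation. Let $W_\eta$ be the $B_S$-stable hyperplane defined by $h(1)=0$.

Let $f\in W_\eta$ be the function equal to $\eta(c)^{-1}$ at $\mat abcd\in B_SsN$ and to $0$ on $B_S\bar N$. This formula shows that $f\in V_\eta^\chi$ for $\chi=\eta^{-1}|_{\OO^\times}$. Since $f(s)=1$, we have $V_\eta=W_\eta\oplus Csf$.

By the Bruhat decomposition, $h\in W_\eta$ is determined by the function $x\mapsto h(su(x))$ on $F$. This function is locally constant, and has compact support by \eqref{id}. In this model $U$ acts by translations, $(th)(x)=\eta(\varpi)^{-1}h(\varpi^{-2}x)$, and $f=\mathbf 1_\OO$. Hence
\begin{equation}\label{balls}
u(x)t^nf=\eta(\varpi)^{-n}\,\mathbf 1_{-x+\varpi^{2n}\OO},\qquad \Phi f=\eta(\varpi)^{-1}f .
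\end{equation}
In particular $f$ generates $W_\eta$ under $B_S$, and $V_\eta$ under $G_S$.

\begin{prop}\label{ps}
If $\eta\neq\mathbf 1$, then $V_\eta$ is irreducible. The only proper nonzero subrepresentation of $V_{\mathbf 1}$ is the line of constants, and $Sp_S$ is irreducible even under $B_S$.
\end{prop}

\begin{proof}
Let $0\ne h\in W_\eta$. For large $n$, all functions in $\gen N{t^nh}$ are supported in $\OO$, so this space contains $\mathbf 1_\OO=f$ by Proposition~\ref{fix}. Thus $W_\eta$ is irreducible under $B_S$, and so is $Sp_S\simeq W_{\mathbf 1}$. A proper nonzero subrepresentation of $V_\eta$ does not contain $f$, so it meets $W_\eta$ trivially and is a line. The perfect group $G_S$ acts trivially on this line. It therefore consists of constants, and $\eta=\mathbf 1$.
\end{proof}

\subsection{Proof of Theorem~\ref{res}}

Every element of $G$ is uniquely of the form $\diag(a,1)g$ with $g\in G_S$. The inverse of restriction sends $h\in V_\eta$ to the function $\diag(a,1)g\mapsto\eta(a)h(g)$. For $\eta=\mathbf 1$, constants correspond to constants. \qed

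\subsection{Two properties of the principal series}

\begin{prop}\label{univ}
Let $V$ be a representation of $G_S$, and let $z\in V^\chi$ satisfy $\Phi z=\lambda z$ with $\lambda\in C^\times$. Define $\eta$ by $\eta|_{\OO^\times}=\chi^{-1}$ and $\eta(\varpi)=\lambda^{-1}$. Then there is a $G_S$-map $V_\eta\to V$ sending $f$ to $z$.
\end{prop}

\begin{proof}
The vector $\zeta=(f,z)$ lies in $(V_\eta\oplus V)^\chi$ and satisfies $\Phi\zeta=\lambda\zeta$. Put $Q=\gen{G_S}\zeta$ and $Q_0=\gen{B_S}\zeta$. The first projection $Q\to V_\eta$ is onto. It suffices to prove it injective, since its inverse followed by the second projection is then the required map.

The space $Q_0$ is spanned by the $u(x)t^n\zeta$ with $n\in\ZZ$ and $x\in F/\varpi^{2n}\OO$. The relation $\zeta=\lambda^{-1}\Phi\zeta$ expresses those with exponent $n$ through those with exponent $n+1$. So any element of $Q_0$ can be written using a single $n$. For fixed $n$ the projections $u(x)t^nf$ are linearly independent, by \eqref{balls}. Hence $Q_0$ injects into $W_\eta$.

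By \eqref{cells}, the class of $s\zeta$ generates $Q/Q_0$ under $B_S$. Applying $st^{-1}=ts$ to $\lambda\zeta=\Phi\zeta$ gives
\[
\lambda\,ts\zeta=\sum_{x\in\varpi^{-2}\OO/\OO}su(x)\zeta\equiv s\zeta\pmod{Q_0},
\]
because $su(x)\in B_S\bar N$ for $x\notin\OO$, by \eqref{id}. So this class is an eigenvector of $t$. Its stabilizer in $U$ is then open and normalized by $t$, hence equal to $U$. It is also an eigenvector of $\diag(a,a^{-1})$ for $a\in\OO^\times$. Therefore $Q=Q_0+Cs\zeta$. As $sf\notin W_\eta$, the projection is injective on $Q$.
\end{proof}

\begin{prop}\label{notss}
The representations $\mathbf 1$, $V_\eta$ and $Sp_S$ are not supersingular.
\end{prop}

\begin{proof}
Let $\pi$ be one of them, let $\psi:E\to\pi$ be a $G_S$-map with $\psi\tau=0$, and put $z=\psi(e)$. We must show that $z=0$. We claim that $z$ is represented by a function $h\in W_\eta$ fixed by $N$ and $\bar N$, where $\eta=\mathbf 1$ if $\pi$ is $\mathbf 1$ or $Sp_S$. Granting this, $h\in Cf$ by \eqref{cells}. Lemma~\ref{tau} gives $\Phi^2z=\psi(\tau\Phi e)=0$, so $h=0$ by \eqref{balls}.

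If $\pi=Sp_S$, let $h$ be the lift of $z$ in $W_{\mathbf 1}$. For $g$ in $N$ or $\bar N$, the function $gh-h$ is constant. It vanishes at $1$ in the first case and at $s$ in the second, which proves the claim.

Otherwise $\pi\subset V_\eta$, and we only need $z(1)=0$. The linear form $\mu(\xi)=\psi(\xi)(1)$ on $E$ is $U$-invariant. If $\dim\sigma>1$, the kernel of $y\mapsto\mu([1,y])$ is nonzero and $N$-stable, so it contains $v$, and $z(1)=0$. If $\sigma$ is trivial, applying $\mu$ to \eqref{triv} gives
\[
0=q^2\mu(te)+q\mu(e)+\mu(t^{-1}e)=\eta(\varpi)^{-1}z(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The listed representations are irreducible, by Proposition~\ref{ps} or by definition. Proposition~\ref{notss} separates (d) from the other families. Dimension separates (a) from (b) and (c). Finally $Sp_S$ is irreducible under $B_S$, whereas $V_\eta$ is not.

Now let $\pi$ be irreducible and not supersingular. The $K_S$-span of a nonzero vector is finite-dimensional, so $\pi$ contains a weight $\sigma$. Frobenius reciprocity gives a nonzero map $\psi:E\to\pi$. The vector $z=\psi(e)$ is nonzero and lies in some $\pi^\chi$.

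Since $E$ is reducible, $\ker\psi\ne0$. By Lemma~\ref{contr}(1), $\ker\psi\cap E^+\neq0$. This space has a nonzero $N$-fixed vector, which by Lemma~\ref{contr}(3) equals $P(\Phi)e$ for a nonzero polynomial $P$. Thus $P(\Phi)z=0$, and $C[\Phi]z$ is finite-dimensional. It lies in $\pi^\chi$ by Lemma~\ref{chi}.

If $\Phi$ has a nonzero eigenvalue on $C[\Phi]z$, then $\pi$ is a quotient of some $V_\eta$ by Proposition~\ref{univ}. By Proposition~\ref{ps} it belongs to (b) or (c).

Otherwise $\Phi^{n+1}z=0$ for some $n\ge0$, and $\psi'=\psi\tau^n$ kills $\Phi e$ by Lemma~\ref{tau}. As $\pi$ is not supersingular, composition with $\tau$ is injective on $\operatorname{Hom}_{G_S}(E,\pi)$. Hence
\[
0\ne\psi'(\tau e)=\psi'(e').
\]
In particular $e'\neq0$, so $\sigma$ is trivial by the proof of Lemma~\ref{tau}, and $K_S$ fixes $\tau e$. The displayed vector is thus fixed by $K_S$ and by $st$, which together generate $G_S$. So $\pi$ is the trivial character. \qed

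\medskip
Corollary~\ref{cusp} follows, since by Proposition~\ref{ps} the irreducible subquotients of the $V_\eta$ are exactly the members of (a), (b) and (c).

\section{Supersingular representations of $SL_2(\QQ_p)$}\label{ss}

In this section $F=\QQ_p$, $\varpi=p$ and $\sigma=\sigma_r$ with $0\le r\le p-1$.

\subsection{Direct sum decomposition of $\pi(r,0,1)|_{G_S}$}\label{dec}

Since $T$ reverses parity,
\begin{equation}\label{sum}
\pi(r,0,1)=\pi_{r,\infty}\oplus\pi_{r,0},\qquad\text{where}\quad\pi_{r,\infty}=E/TE',\quad\pi_{r,0}=E'/TE .
\end{equation}
Under $G_S$ the summands are generated by the classes $v_{r,\infty}$ of $e$ and $v_{r,0}$ of $\beta e$, so they are the representations so named in \cite{A1}. The element $\beta$ exchanges the two summands and their generators, which are nonzero by Lemma~\ref{inj}. In particular $\gen K{v_{r,\infty}}=\gen{K_S}{v_{r,\infty}}\simeq\sigma_r$.

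\subsection{Irreducibility of $\pi_{r,\infty}$ and $\pi_{r,0}$}

\begin{prop}\label{irr}
If $0\ne z\in\pi_{r,\infty}$, then $\gen N{t^nz}^N=Cv_{r,\infty}$ for all large $n$. Consequently $\pi_{r,\infty}$ and $\pi_{r,0}$ are irreducible.
\end{prop}

\begin{proof}
Let $M_i$ be the image of $E_i$ in $\pi_{r,\infty}$. By Lemma~\ref{contr}(2) it is generated under $N$ by the class of $[t^i,wv]$. Formula \eqref{T2} shows that
\[
T[t^i\delta,wv]\in[t^i,wv]+E_{i+1},
\]
so $M_i\subset M_{i+1}$. The group $N\simeq\ZZ_p$ acts on $M_i$ through a finite cyclic $p$-group generated by $u(1)$. As $M_i$ is a cyclic module, the unipotent operator $u(1)$ has a single Jordan block on it. Hence $M_i^N=Cv_{r,\infty}$ for every $i$.

For large $n$, Lemma~\ref{contr}(1) puts $t^nz$ in $\sum_iM_i$, hence in one $M_i$. The first assertion now follows from Proposition~\ref{fix}. Since $v_{r,\infty}$ generates $\pi_{r,\infty}$, this representation is irreducible. So is $\pi_{r,0}=\beta\pi_{r,\infty}$, because $\beta$ normalizes $G_S$.
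\end{proof}

\subsection{Isomorphisms between these representations}

\begin{cor}\label{noniso}
If $\theta:\pi_{r,\infty}\to\pi_{r',\infty}$ is a nonzero $G_S$-map, then $\theta(v_{r,\infty})\in Cv_{r',\infty}$ and $r=r'$.
\end{cor}

\begin{proof}
The map $\theta$ is an isomorphism. Applying Proposition~\ref{irr} to some $z\ne0$ and to $\theta(z)$, with the same large $n$, gives $\theta(Cv_{r,\infty})=Cv_{r',\infty}$. The $K_S$-spans of these lines have dimensions $r+1$ and $r'+1$.
\end{proof}

\begin{prop}\label{iso}
For $r'=p-1-r$ there is an isomorphism $\pi_{r',\infty}\simeq\pi_{r,0}$ sending $v_{r',\infty}$ to $v_{r,0}$.
\end{prop}

\begin{proof}
The irreducible $K$-representations $\sigma_r$ and $\sigma'=\sigma_{r'}\otimes\det^r$ are not isomorphic. Indeed, their dimensions differ unless $r=(p-1)/2$. In that case $\diag(1,d)$, with $d$ a nonsquare unit, acts on their $N$-fixed lines by $1$ and $-1$.

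The subspace $H=\gen K{[\beta,v]}$ of $\II$ has dimension $p+1$ and is induced from the character $\mat abcd\mapsto d^r$ of $I$. The group $I$ acts on $X^{r'}\in\sigma'$ by the same character, so there is a $K$-surjection $H\to\sigma'$ with $[\beta,v]\mapsto X^{r'}$. Its kernel has dimension $r+1$. By \eqref{T1} and Lemma~\ref{inj}, $T[1,\sigma_r]$ is a copy of $\sigma_r$ in $H$. This copy maps to zero in $\sigma'$, so it is the whole kernel. We obtain a $K$-map $\sigma'\to\pi(r,0,1)$ with $X^{r'}\mapsto v_{r,0}$.

Let $\omega$ be the character of $\QQ_p^\times$ that is reduction modulo $p$ on units and has $\omega(p)=1$. Put $\Pi=\pi(r,0,1)\otimes(\omega^{-r}\circ\det)$; the twist does not change the action of $G_S$. Frobenius reciprocity gives a $G$-map
\[
\psi:\cind_{KZ}^G(\sigma_{r'})\longrightarrow\Pi,\qquad [1,X^{r'}]\longmapsto v_{r,0}.
\]
By \eqref{T1}, the $K$-map $y\mapsto\psi(T[1,y])$ sends $\sigma_{r'}$ into the subspace $\gen K{\beta v_{r,0}}=\gen K{v_{r,\infty}}$ of $\Pi$. This subspace is $\sigma_r\otimes\det^{-r}\not\simeq\sigma_{r'}$, so the map is zero, and $\psi T=0$. Thus $\psi$ induces a $G_S$-map $\pi_{r',\infty}\to\pi_{r,0}$ sending $v_{r',\infty}$ to $v_{r,0}$. It is an isomorphism by Proposition~\ref{irr}.
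\end{proof}

\subsection{Proof of Theorem~\ref{qp}}

Assertions (2) and (3) follow from Corollary~\ref{noniso} and Proposition~\ref{iso}.

For (1), consider the exact sequence
\[
\pi_{r,0}=E'/TE\xrightarrow{\ T\ }E/\tau E\longrightarrow E/TE'=\pi_{r,\infty}\longrightarrow0 .
\]
Together with Proposition~\ref{irr}, it shows that $\pi_{r,\infty}$ is supersingular, and that every irreducible quotient of $E/\tau E$ is isomorphic to $\pi_{r,\infty}$ or $\pi_{r,0}$. The latter is supersingular by Proposition~\ref{iso}.

For (4), in view of \eqref{sum} it suffices to show that $\pi(r,0,1)$ is irreducible under $G$. A nonzero $G$-subrepresentation $R$ contains an irreducible $G_S$-subrepresentation, isomorphic to some $\pi_{j,\infty}$. Apply Corollary~\ref{noniso} to its projections on $\pi_{r,\infty}$ and on $\pi_{r,0}\simeq\pi_{p-1-r,\infty}$. We find that $R$ contains a nonzero vector $av_{r,\infty}+bv_{r,0}$, with $ab=0$ unless $r=(p-1)/2$. In that case $\diag(d,1)$, with $d$ a nonsquare unit, acts by $-1$ on $v_{r,\infty}$ and by $1$ on $v_{r,0}$. So $R$ always contains $v_{r,\infty}$ or $v_{r,0}$, and each of these generates $\pi(r,0,1)$ under $G$. \qed

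\end{document}
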